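# A short proof of the Yannakakis theorem for affine semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouveia and Wiebe proved that the minimal size of a lift of a positive affine semigroup equals the nonnegative integer rank of its slack matrix. We prove this in a few lines, directly from the definitions. The point is that every lift maps onto a lift inside one fixed orthant $\mathbb N^m$. As an application, we show that the minimal lift size of their $n$-th Fibonacci semigroup is $\Theta(\log n)$. They had asked whether it is always $n+2$.

## 1. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. We use the definitions of [GW].

An *affine semigroup* $\Gamma$ is a finitely generated submonoid of a lattice. It is *positive* if $\Gamma\cap-\Gamma=\{0\}$. Its *dual* is $\Gamma^*=\operatorname{Hom}(\Gamma,\mathbb N)$.

Let $\Gamma$ be positive, and let $a_1,\dots,a_d$ and $b_1,\dots,b_m$ be the minimal generators of $\Gamma$ and $\Gamma^*$. The *slack matrix* of $\Gamma$ is $S=(b_j(a_i))\in\mathbb N^{d\times m}$. The appendix recalls why it is well defined.

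A *lift* of $\Gamma$ is a homomorphism $\iota:\Gamma\to\Delta$ to a positive affine semigroup such that $\iota^*(\Delta^*)=\Gamma^*$, where $\iota^*(c)=c\circ\iota$. Its *size* is the number of minimal generators of $\Delta$.

The *nonnegative integer rank* $\operatorname{rank}_{\mathbb N}S$ is the least $k$ such that $S=UW$ with $U\in\mathbb N^{d\times k}$ and $W\in\mathbb N^{k\times m}$.

**Theorem 1** (Gouveia–Wiebe [GW, Theorem 4.6]). *For every positive affine semigroup $\Gamma$, the minimal size of a lift of $\Gamma$ equals $\operatorname{rank}_{\mathbb N}S$.*

This is a discrete analogue of Yannakakis' theorem for polytopes [Y].

## 2. The proof

Consider the homomorphism
$$\sigma=(b_1,\dots,b_m):\Gamma\to\mathbb N^m .$$
Call a finitely generated submonoid of $\mathbb N^m$ a *cover* if it contains $\sigma(\Gamma)$.

**The rank is the least number of generators of a cover.** The rows $\sigma(a_i)$ of $S$ generate $\sigma(\Gamma)$. An equation $S=UW$ says exactly that they lie in the monoid generated by the rows of $W$.

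**Every cover is a lift.** A cover $\Delta\subseteq\mathbb N^m$ is a positive affine semigroup. The map $\sigma:\Gamma\to\Delta$ pulls the coordinate functions back to $b_1,\dots,b_m$, which generate $\Gamma^*$.

**Every lift maps onto a cover.** Given a lift $\iota:\Gamma\to\Delta$, choose $c_j\in\Delta^*$ with $c_j\circ\iota=b_j$, and put $\tau=(c_1,\dots,c_m):\Delta\to\mathbb N^m$. Then $\tau\circ\iota=\sigma$. So $\tau(\Delta)$ is a cover, generated by the images of the generators of $\Delta$.

Hence lifts and covers have the same least number of generators, namely $\operatorname{rank}_{\mathbb N}S$. ∎

## 3. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [GW]. It is elementary and takes about a page, not counting preparatory lemmas. The proof above simplifies both directions.

*From a lift to a factorization.* Gouveia and Wiebe take a finite generating set of the dual $\Delta^*$ of the lift, which exists by Gordan's lemma, and form a second slack matrix $S_\Delta$. They expand in the generators of both $\Delta$ and $\Delta^*$, and evaluate a double sum to get a triple product $S=DS_\Delta C$. Here all of this is replaced by taking the image $\tau(\Delta)$. No generating set or finiteness property of $\Delta^*$ is used, and there is no second slack matrix and no computation.

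*From a factorization to a lift.* Our lift, the monoid generated by the rows of $W$, is the same as theirs. They define the map into it on generators and justify this by their embedding lemma [GW, Lemma 3.4]. That lemma checks the relations among the generators and proves injectivity by duality of convex cones. Our $\sigma$ is a homomorphism by definition, and its injectivity is never needed.

Reading a factorization row by row is standard. See [CR] and Kaibel's "slack generating sets" [K] for real matrices, and [GW2, §2.1] for integer matrices. The new step is the reduction of arbitrary lifts to covers.

The proof does not use minimality of the $a_i$ or the $b_j$. It therefore gives the following working form of the theorem.

> **(∗)** If $X\subseteq\mathbb N^N$ is an affine semigroup and the coordinate functions generate $X^*$, then the minimal size of a lift of $X$ is the least number of generators of a monoid between $X$ and $\mathbb N^N$.

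The next section applies (∗) to the second result of [GW]. It is not needed for Theorem 1.

## 4. Application: the Fibonacci semigroups

Let $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers. For $n\ge1$, let $\ell_n$ be the minimal size of a lift of
$$\Gamma_n=\{(p,q)\in\mathbb Z^2:\ 0\le F_{2n}\,q\le F_{2n+2}\,p\}.$$
Gouveia and Wiebe proved that $\ell_n\to\infty$, so matrices of rank two can have arbitrarily large nonnegative integer rank. They also showed that $\ell_n\le n+2$, and asked whether equality always holds [GW, §§5–6].

**Theorem 2.** *For all $n\ge1$,*
$$\lfloor\log_2(n+1)\rfloor+1\ \le\ \ell_n\ \le\ 2\lceil\log_2(n+2)\rceil .$$
*Moreover, $\ell_n<n+2$ for all $n\ge4$.*

The lower bound follows from [GW, Proposition 5.6]. We give a simpler proof, which replaces their optimization argument [GW, Lemma 5.5] by an estimate of a single matrix entry. The upper bounds appear to be new. They adapt to the integers the folding idea used for regular polygons by Ben-Tal and Nemirovski [BN] and by Fiorini, Rothvoß and Tiwary [FRT].

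### Coordinates

For $N\ge2$ put
$$L_N=\{x\in\mathbb Z^N:\ x_{j-1}+x_{j+1}=3x_j\text{ for }1<j<N\},\qquad X_N=L_N\cap\mathbb N^N .$$
Any two consecutive coordinates identify $L_N$ with $\mathbb Z^2$. Since $F_{k-2}+F_{k+2}=3F_k$, the element of $L_{n+2}$ that starts with $q,p$ ends with $F_{2n+2}p-F_{2n}q$.

If both ends of $x\in L_N$ are nonnegative, then $x\in X_N$. Indeed, a negative interior minimum $x_j$ would give $x_{j-1}+x_{j+1}\ge2x_j>3x_j$. Hence $\Gamma_n\cong X_{n+2}$.

The monoid $X_N$ contains $(0,1,3,8,\dots)$ and its reversal. For $1\le i<N$ it also contains
$$y^{(i)}=\big(F_{|2(j-i)-1|}\big)_{j=1}^N=(\dots,5,2,1,1,2,5,\dots).$$
These vectors are strictly positive, so $X_N-X_N=L_N$.

*The coordinate functions generate $X_N^*$.* Extend $f\in X_N^*$ to $L_N$. For each $j<N$, write $f=\alpha_jx_j+\beta_jx_{j+1}$ with integers $\alpha_j,\beta_j$. The recurrence gives $\beta_{j+1}=-\alpha_j$. Evaluating $f$ at $(0,1,3,8,\dots)$ and at its reversal gives $\beta_1\ge0$ and $\alpha_{N-1}\ge0$. So for the least $j$ with $\alpha_j\ge0$, we also have $\beta_j\ge0$, as required.

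Let $r(N)$ be the least number of generators of a monoid between $X_N$ and $\mathbb N^N$. By (∗), $\ell_n=r(n+2)$.

### Lower bound

Let $T_s=(F_{|2(j-i)+1|})_{1\le i,j\le s}$. The rows of $T_{N-1}$ are the vectors $y^{(i)}$ with the first coordinate deleted, so $r(N)\ge\operatorname{rank}_{\mathbb N}T_{N-1}$. Also $T_1=(1)$, and $T_s$ is a submatrix of $T_{s+1}$. It therefore suffices to prove
$$\operatorname{rank}_{\mathbb N}T_{2s}>\operatorname{rank}_{\mathbb N}T_s .$$

Suppose instead that $T_{2s}=\sum_{t=1}^k u_tv_t^\top$ with $u_t,v_t\in\mathbb N^{2s}$ and $k=\operatorname{rank}_{\mathbb N}T_s$. Both diagonal $s\times s$ blocks equal $T_s$, so no term vanishes on either block. By integrality, $\sum_{j\le s}v_t(j)\ge1$ and $\sum_{i>s}u_t(i)\ge1$ for every $t$.

The first row of the first block and the last column of the second block both sum to $F_1+F_3+\dots+F_{2s-1}=F_{2s}$. Thus $\sum_tu_t(1)\le F_{2s}$ and $\sum_tv_t(2s)\le F_{2s}$. The top right entry of $T_{2s}$ then satisfies
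$$F_{4s-1}=\sum_tu_t(1)\,v_t(2s)\le F_{2s}^2 .$$
This contradicts the identity $F_{4s-1}=F_{2s}^2+F_{2s-1}^2$.

### Upper bound

Let $N\ge3$ and $h=\lceil N/2\rceil$. We show that
$$r(N)\le r(h)+2. \tag{1}$$

Write $\bar x$ for the reversal of $x$. Let $P:\mathbb N^h\to\mathbb N^N$ be the additive map that extends a vector to a palindrome of length $N$. Define $w\in L_N$ by $(w_h,w_{h+1})=(-1,1)$ if $N$ is even, and by $(w_h,w_{h+1})=(0,1)$ if $N$ is odd. By the recurrence, $w$ increases from position $h$ on. Hence
$$e=(0,\dots,0,w_{h+1},\dots,w_N)\in\mathbb N^N .$$

Let $x\in X_N$. Then $z=x-\bar x$ lies in $L_N$ and satisfies $\bar z=-z$. So $z=cw$ with $c=z_{h+1}\in\mathbb Z$, because the two sides agree in positions $h$ and $h+1$. If $c\ge0$, then
$$x=P(x_1,\dots,x_h)+c\,e,\qquad (x_1,\dots,x_h)\in X_h .$$
If $c<0$, apply this to $\bar x$ and reverse the result, which replaces $e$ by $\bar e$. Thus
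$$X_N\subseteq P(X_h)+\mathbb Ne+\mathbb N\bar e .$$
Applying $P$ to $r(h)$ generators of a monoid between $X_h$ and $\mathbb N^h$, and adding $e$ and $\bar e$, proves (1).

Clearly $r(N)\le N$ for all $N$. Induction on (1), starting from $r(2)\le2$, gives $r(N)\le2\lceil\log_2N\rceil$. Also (1) gives $r(N)\le\lceil N/2\rceil+2<N$ for $N\ge6$. This proves Theorem 2. ∎

**Example.** For $n=4$, one fold factors the slack matrix of $\Gamma_4$ with inner dimension five:
$$
\begin{pmatrix}
55&21&8&3&1&0\\
0&1&3&8&21&55\\
1&1&2&5&13&34\\
2&1&1&2&5&13\\
5&2&1&1&2&5\\
13&5&2&1&1&2\\
34&13&5&2&1&1
\end{pmatrix}
=
\begin{pmatrix}
0&1&3&0&5\\
0&1&3&5&0\\
1&1&2&3&0\\
2&1&1&1&0\\
5&2&1&0&0\\
2&1&1&0&1\\
1&1&2&0&3
\end{pmatrix}
\begin{pmatrix}
1&0&0&0&0&1\\
0&1&0&0&1&0\\
0&0&1&1&0&0\\
0&0&0&1&4&11\\
11&4&1&0&0&0
\end{pmatrix}.
$$
So $\ell_4\le5$. This corrects the value $6$ reported from a computer search in [GW, §5.1].

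## Appendix: the definitions are well posed

The following standard facts are needed only to state Theorem 1.

*The dual.* In [GW], $\Gamma^*$ is introduced as the intersection of the dual lattice with the dual cone, and is then identified with $\operatorname{Hom}(\Gamma,\mathbb N)$. The two agree because a homomorphism $\Gamma\to\mathbb N$ extends uniquely to the lattice $\Gamma-\Gamma$, and then to a linear form on its span. Under this identification, the adjoint of $\iota$ is $c\mapsto c\circ\iota$.

*The dual is a positive affine semigroup.* Evaluation at $d$ generators of $\Gamma$ embeds $\Gamma^*$ in $\mathbb N^d$. If $b,b'\in\Gamma^*$ and $b'\le b$ coordinatewise, then $b-b'\in\Gamma^*$. By induction on the coordinate sum, $\Gamma^*$ is generated by its minimal nonzero elements. There are finitely many of these by Dickson's lemma, which says that every antichain in $\mathbb N^d$ is finite.

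*Minimal generators are unique.* Let $G$ be an inclusion-minimal generating set of a positive affine semigroup. Suppose that $g\in G$ is a sum of two nonzero elements, and hence a sum of at least two terms from $G$. If $g$ is one of these terms, cancelling it contradicts positivity. Otherwise $g$ is redundant, which contradicts minimality. So no element of $G$ is such a sum, and $G$ lies in every generating set.
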